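\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\dstar}{d^{\ast}}

\title{A short proof of the conjectures of Bondy and Jung\\ on longest cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a longest cycle in a $k$-connected graph $G$ with $n$ vertices and minimum degree $\delta$. The minimum-degree form of a 1980 conjecture of Bondy asserts that $G-V(C)$ has no path on $k$ vertices when $\delta\ge (n+k(k-1))/(k+1)$. Ma, Ning and Zhao recently proved this for $n\ge 5k^2+7k$.

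We give a short proof that works for every $n$. It also proves Jung's conjecture that $|C|\ge k(\delta-k+2)$ whenever $G-V(C)$ has a path on $k-1$ vertices, which Ma, Ning and Zhao obtained for $\delta\ge 6k$. The argument consists of three elementary lemmas and quotes only the classical theorems of Menger and Dirac.
\end{abstract}

\section{Introduction}

A large minimum degree limits what a longest cycle can leave uncovered. Let $G$ be a graph on $n\ge3$ vertices. By Dirac's theorem~\cite{Dirac}, $G$ has a Hamilton cycle if $\delta(G)\ge n/2$. By a theorem of Nash-Williams~\cite{NW}, the vertices missed by a longest cycle form an independent set if $G$ is $2$-connected and $\delta(G)\ge (n+2)/3$. These are the first two cases of the following conjecture.\footnote{Bondy posed the conjecture for degree sums. As in~\cite{MNZ}, only its minimum-degree form is considered here.}

\begin{conjecture}[Bondy~\cite{Bondy}]\label{conj:bondy}
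Let $k\ge1$, and let $C$ be a longest cycle in a $k$-connected graph $G$ on $n$ vertices. If $\delta(G)\ge\frac{n+k(k-1)}{k+1}$, then $G-V(C)$ has no path on $k$ vertices.
\end{conjecture}

The join of $K_k$ with $k+1$ disjoint copies of $K_s$, where $s\ge k$, shows that the degree bound cannot be lowered. The conjecture was known for $k\le3$ (see~\cite{MNZ}), and Nikoghosyan~\cite{Nik09} proved a variant that concerns cycles of $G-V(C)$ instead of paths. Recently Ma, Ning and Zhao~\cite{MNZ} established the conjecture for $n\ge5k^2+7k$. We know of no other proof of their theorem. Our main result contains it and needs no lower bound on $n$.

\begin{theorem}\label{thm:bondy}
Conjecture~\ref{conj:bondy} holds for all $k$ and $n$.
\end{theorem}

As in~\cite{MNZ}, the work lies in bounding $|C|$ from below. The following bound was conjectured by Jung~\cite{Jung}. It was previously known for $k\le6$ (see~\cite{MNZ}), and it was proved in~\cite{MNZ} for $\delta\ge6k$.

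\begin{theorem}\label{thm:jung}
Let $k\ge2$, and let $C$ be a longest cycle in a $k$-connected graph $G$ with minimum degree $\delta$. If $G-V(C)$ has a path on $k-1$ vertices, then $|C|\ge k(\delta-k+2)$.
\end{theorem}

The proof in~\cite{MNZ} rests on Fan's theory of strong attachments~\cite{Fan}, an average-degree version of the Bondy--Jackson theorem, an analysis of the blocks of $G-V(C)$, and a lemma on depth-first search trees. We need none of these. The main simplification is to work inside a subgraph of $G-V(C)$ that has as few neighbors as possible subject to containing a path on $k-1$ vertices.

Several ingredients come from earlier work. The local formulation is due to Fan~\cite{Fan}, and the deduction of Bondy's conjecture from a local form of Jung's is from~\cite[Section~7]{MNZ}. The path system in Section~\ref{sec:comb}, with its extremal choice and the way its edges are charged, is due to Nikoghosyan~\cite{Nik}; what we add is a degree estimate that exploits the absence of long cycles. The inequality~\eqref{eq:count} is the counting inequality of~\cite[Lemma~1]{Nik} and~\cite{MNZ}. Section~\ref{sec:lollipop} combines the familiar lollipop argument (see~\cite{Thomason,DMTT}) with the exchange of Ore~\cite{Ore} and Bondy and Chv\'atal~\cite{BC}. Choosing a smallest set with a smallest neighborhood is a standard device in connectivity theory.

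Section~\ref{sec:red} reduces both theorems to one local statement and sketches its proof. Sections~\ref{sec:pre}--\ref{sec:comb} contain one lemma each, and Section~\ref{sec:proof} puts them together. Section~\ref{sec:end} has some closing remarks.

\section{Reduction and proof sketch}\label{sec:red}

Graphs are finite and simple. The length $|Q|$ of a path or cycle $Q$ is its number of edges, and $p(H)$ is the largest number of vertices on a path in $H$. For a vertex set or subgraph $X$ of $G$, let $N(X)$ be the set of vertices of $G$ outside $X$ with a neighbor in $X$. Put $\delta_G(H):=\min\{d_G(v):v\in V(H)\}$.

\begin{definition}\label{def:triple}
Let $k\ge2$, let $C$ be a cycle in a graph $G$, and let $H$ be a component of $G-V(C)$. We call $(G,C,H)$ a {\bf $k$-triple system} if
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item for distinct $x,y\in V(C)$, each of the two $(x,y)$-paths in $C$ is at least as long as every $(x,y)$-path whose internal vertices lie in $H$; and
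\item $|N(X)|\ge k$ for every non-empty $X\subseteq V(H)$.
\end{enumerate}
\end{definition}

The name is from~\cite{MNZ}. There (T1) is called being \emph{locally longest}, and (T2) appears in the equivalent form that each vertex of $H$ sends a fan of $k$ paths to $C$.

\begin{theorem}\label{thm:local}
If $(G,C,H)$ is a $k$-triple system and $p(H)\ge k-1$, then $|C|\ge k\bigl(\delta_G(H)-k+2\bigr)$.
\end{theorem}

\noindent{\bf\underline{Proof of the reductions.}}
Let $C$ be a longest cycle in a $k$-connected graph $G$, where $k\ge2$, and let $H$ be a component of $G-V(C)$. Then (T1) holds by the maximality of $C$. For non-empty $X\subseteq V(H)$, the set $N(X)$ either separates $X$ from a vertex of $C$ or contains $V(C)$. Since $|C|>\delta(G)\ge k$, we get (T2) in both cases. Thus Theorem~\ref{thm:jung} follows from Theorem~\ref{thm:local}.

\begin{proof}[Proof of Theorem~\ref{thm:bondy} (assuming Theorem~\ref{thm:local})]
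For $k=1$ this is Dirac's theorem. Let $k\ge2$, and suppose that a component $H$ of $G-V(C)$ has $p(H)\ge k$. With $\delta:=\delta_G(H)$ we have $n\le(k+1)\delta-k(k-1)$, so Theorem~\ref{thm:local} gives
\[
|V(H)|\le n-|C|\le n-k(\delta-k+2)\le\delta-k.
\]
Every vertex of $H$ therefore has at least $k+1$ neighbors on $C$, and $(G,C,H)$ is a $(k+1)$-triple system. A second application of Theorem~\ref{thm:local} gives $|C|\ge(k+1)(\delta-k+1)\ge n-k+1$. This is impossible, as $H$ has at least $k$ vertices.
\end{proof}

\noindent{\bf\underline{Proof sketch.}}
To prove Theorem~\ref{thm:local}, we replace $H$ by an extremal subgraph $F$ and treat the vertices of $N(F)$ as if they lay on $C$ (Lemma~\ref{lem:F}). If $F$ has no cycle of length at least $k$, we find well separated vertices of small total degree in $F$ (Lemma~\ref{lem:comb}) and count their edges to $N(F)$. If $F$ has such a cycle, then any two vertices of $N(F)$ are joined through $F$ by a path of length more than $k/2$. Because of this, just two vertices of small degree at the ends of a long path are enough for the count. If there is no such pair, Lemma~\ref{lem:lollipop} gives a cycle in $F$ whose vertices are pairwise joined by long paths, and then all the relevant segments of $C$ are long.

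\section{Preliminaries}\label{sec:pre}

We write $[p]:=\{1,\dots,p\}$, and $P[a,b]$ for the subpath of a path $P$ between $a$ and $b$. \emph{In the graphs called $F$ below, an edge is regarded as a cycle of length $2$.} This convention only serves to include the case $k=2$. We use Menger's theorem in the following form: for vertex sets $A$ and $B$, there are $t$ pairwise disjoint $(A,B)$-paths unless some set of fewer than $t$ vertices meets every $(A,B)$-path.

Let $(G,C,H)$ be a $k$-triple system with $p(H)\ge k-1$. Among the induced subgraphs $F$ of $H$ with $p(F)\ge k-1$, choose one with $|N(F)|$ minimum and, subject to this, with $|V(F)|$ minimum. We call $F$ a \emph{core} of $H$ and put $Z:=N(F)$. By (T2), $|Z|\ge k$. The core is connected, since otherwise a component containing a longest path of $F$ would be a better choice. For distinct $x,y\in Z$, let $\dstar(x,y)$ be the greatest length of an $(x,y)$-path whose interior is non-empty and lies in $F$.

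\begin{lemma}\label{lem:F}
A core $F$ has the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=2.3em]
\item Let $Y\subseteq Z$ with $|Y|\ge2$, and let $\varphi:Y\to\mathbb R$ satisfy $\dstar(x,y)\ge\frac12(\varphi(x)+\varphi(y))$ for all distinct $x,y\in Y$. Then $|C|\ge\sum_{y\in Y}\varphi(y)$.
\item Let $Q$ be a cycle in $F$ of length at least $k$, any two of whose vertices are joined in $F[V(Q)]$ by a path of length at least $r$. Then $\dstar(x,y)\ge r+2$ for all distinct $x,y\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that a set $S$ of fewer than $|Z|$ vertices of $G-V(F)$ meets every $(Z,V(C))$-path in $G-V(F)$. The component $F'$ of $G-S$ containing $F$ then avoids $C$, so it lies in $H$. Since $N(F')\subseteq S$, this contradicts the choice of $F$.

By Menger's theorem, $G-V(F)$ therefore has disjoint paths $L_z$ ($z\in Z$), where $L_z$ runs from $z$ to a vertex $\bar z\in V(C)$ and otherwise lies in $H$; possibly $\bar z=z$. The vertices $\bar y$ with $y\in Y$ divide $C$ into $|Y|$ segments. If a segment has ends $\bar x$ and $\bar y$, extend an $(x,y)$-path of length $\dstar(x,y)$ through $F$ by $L_x$ and $L_y$. By (T1), the segment has length at least $\dstar(x,y)\ge\frac12(\varphi(x)+\varphi(y))$. Now sum over all segments.

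(ii) It suffices to find two disjoint $(\{x,y\},V(Q))$-paths in $G[V(F)\cup\{x,y\}]$, since their ends on $Q$ can be joined by a path of length at least $r$. If there are no such paths, then a single vertex $v$ meets every $(\{x,y\},V(Q))$-path in this graph. As $F$ is connected, $v\in V(F)$. Now $Q-v$ lies in one component $F'$ of $F-v$, and $p(F')\ge k-1$. The choice of $F$ gives $|N(F')|>|Z|$, while $N(F')\subseteq Z\cup\{v\}$. Hence $x\in N(F')$, so $x$ can reach $Q$ without using $v$, a contradiction.
\end{proof}

\section{A lemma on lollipops}\label{sec:lollipop}

By a \emph{longest path from $u$} we mean a path that is longest among those starting at $u$.

\begin{lemma}\label{lem:lollipop}
Let $r\ge1$ be an integer and let $u$ be a vertex of a graph $F$. Suppose that every longest path from $u$ ends at a vertex of degree at least $r$. Then $F$ has a cycle $Q$ of length at least $r+1$, any two of whose vertices are joined in $F[V(Q)]$ by a path of length at least $r$.
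\end{lemma}

\begin{proof}
The last vertex of a longest path from $u$ has all its neighbors on that path. Choose a longest path $P$ from $u$, with last vertex $v$, and a neighbor $b$ of $v$, so that $|P[u,b]|$ is minimum. Let $Q$ be the cycle formed by $P[b,v]$ and $vb$, and put $q:=|Q|$ and $J:=F[V(Q)]$. Since $Q$ contains $v$ and all its neighbors, $q\ge r+1$. If $q\ge2r$, then the longer arc of $Q$ between any two vertices has length at least $r$. So assume $q<2r$, which forces $q\ge3$.

Orient $Q$, and write $w^+$ and $w^-$ for the successor and predecessor of $w$. Call a vertex $w$ of $Q$ \emph{full} if $d_J(w)\ge r$. We make two observations.

\smallskip
\noindent(a) \emph{If $J$ has a Hamilton $(b,w)$-path, then $w$ is full.}
Appending this path to $P[u,b]$ gives a longest path from $u$. So $d_F(w)\ge r$, and all neighbors of $w$ lie on $Q$ by the choice of $P$ and $b$.

\smallskip
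\noindent(b) \emph{If $x\ne y$ and both $x^+$ and $y^+$ are full, then $J$ has a Hamilton $(x,y)$-path.}
List $V(Q)$ as $w_1,\dots,w_q$ by going backwards from $w_1=x$ to $w_i=y^+$, and then forwards from $w_{i+1}=x^+$ to $w_q=y$. The sets
\[
\{j\in[q-1]:w_jw_i\in E(J)\}\quad\text{and}\quad\{j\in[q-1]:w_{j+1}w_{i+1}\in E(J)\}
\]
each have at least $r-1$ elements, and neither contains $i$. As $2(r-1)>q-2$, they have a common element $j$. Reversing $w_{j+1},\dots,w_i$ if $j<i$, or $w_{i+1},\dots,w_j$ if $j>i$, turns the list into the required path.

\smallskip
By (a), $b^+$ and $b^-$ are full. If $w\ne b$ and $w^+$ is full, then $w$ is full, by (b) for the pair $b,w$ followed by (a). Going backwards from $b^-$, we see that every vertex of $Q-b$ is full. Applying (b) in both orientations of $Q$, we find that every pair other than $\{b^-,b^+\}$ is joined by a path of length $q-1\ge r$. For that last pair, use the path $Q-b$ if $q\ge r+2$. If $q=r+1$, then each full vertex is adjacent to all other vertices of $J$, so $J=K_{r+1}$ and we are again done.
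\end{proof}

\section{A lemma on combs}\label{sec:comb}

A \emph{comb} on a path $P=v_1\cdots v_p$ is a family of pairwise disjoint paths $R_1,\dots,R_p$ such that $R_i$ starts at $v_i$. In particular, $R_i$ meets $P$ only in $v_i$. The last vertex $u_i$ of $R_i$ is its \emph{tip}, and $R_i$ is \emph{trivial} if $u_i=v_i$. Note that the tips $u_i$ and $u_j$ are joined by a path of length at least $|i-j|$.

\begin{lemma}\label{lem:comb}
Let $k\ge2$, and let $F$ be a graph with no cycle of length at least $k$. Let $P=v_1\cdots v_p$ be a longest path in $F$, and assume $p\ge k-1$. Then there is a comb on $P$ whose tips satisfy
\[
d_F(u_1)\le k-2\qquad\text{and}\qquad\sum_{i=1}^p d_F(u_i)\le(k-2)(2p-k+1).
\]
\end{lemma}

\begin{proof}
For $i\in[p]$, let $m_i$ be the length of the real interval $W_i:=[1,p]\cap[i-k+2,\,i+k-2]$. Thus $m_i$ counts the $j\in[p]$ with $1\le|i-j|\le k-2$, and
\[
\sum_{i=1}^p m_i=2\sum_{s=1}^{k-2}(p-s)=(k-2)(2p-k+1).
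\]
An edge $v_iv_j$ gives a cycle of length $|i-j|+1$, so $v_i$ has at most $m_i$ neighbors on $P$. Since $v_1$ has no neighbor outside $P$, every comb has $u_1=v_1$ and $d_F(u_1)\le m_1=k-2$.

Choose a comb covering as many vertices as possible and, subject to this, having as few trivial paths as possible. Then all neighbors of the tips lie on the comb. For non-trivial $R_j$, let $x_j$ be its second vertex. If $R_i$ is trivial, then every neighbor $w$ of $v_i$ outside $P$ is one of the vertices $x_j$. Indeed, if $w$ came after $x_j$ on $R_j$, we could move $R_j[w,u_j]$ from $R_j$ to $R_i$ and have fewer trivial paths.

\begin{claim}
Each vertex $w$ of $R_j-v_j$ has at most $m_j/2$ neighbors in $R_j[v_j,w]\cup\bigcup_{i\ne j}R_i$.
\end{claim}

Let $a_i$ be the number of these neighbors that lie on $R_i$, and put $I:=\{i:a_i\ge1\}$, so that $j\in I$. For $i\in I$, let $S_i$ be the path that follows $R_i$ from $v_i$ to the last of these $a_i$ neighbors and then steps to $w$. Then $|S_i|\ge a_i$, and any two of the paths $S_i$ share only $w$. Consider the intervals $[i-a_i,\,i+a_i]$ for $i\in I$.
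\begin{itemize}
\item They have disjoint interiors. For $i<i'$, replacing $P[v_i,v_{i'}]$ by $S_i\cup S_{i'}$ cannot lengthen $P$, so $a_i+a_{i'}\le i'-i$.
\item They lie in $[1,p]$. Replacing $P[v_1,v_i]$ or $P[v_i,v_p]$ by $S_i$ cannot lengthen $P$, so $a_i\le i-1$ and $a_i\le p-i$.
\item They lie in $[j-k+2,\,j+k-2]$, because $F$ has a cycle of length at least $|i-j|+a_i+1$. For $i\ne j$, take $S_i\cup S_j\cup P[v_i,v_j]$. For $i=j$, take the cycle that $R_j$ forms with the edge from $w$ to its first neighbor on $R_j$.
\end{itemize}
Hence the total length $2\sum_i a_i$ of the intervals is at most the length $m_j$ of $W_j$. This proves the claim.

For non-trivial $R_j$, the claim with $w=u_j$ gives $d_F(u_j)\le m_j/2$. With $w=x_j$, it shows that $x_j$ has at most $m_j/2$ neighbors on $P$. Every edge from the tip of a trivial path to a vertex outside $P$ ends at some $x_j$. Therefore
\[
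\sum_{i=1}^p d_F(u_i)\le\sum_{R_i\text{ trivial}}m_i+\sum_{R_j\text{ non-trivial}}\Bigl(\frac{m_j}2+\frac{m_j}2\Bigr)=\sum_{i=1}^p m_i.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:proof}

Put $\delta:=\delta_G(H)$ and $d:=\delta-k+2$. We must show that $|C|\ge kd$. Applying (T2) to single vertices gives $\delta\ge k$, so $d\ge2$. If $d<k$, then the hypotheses also hold with $d$ in place of $k$, and this replacement merely interchanges the two factors of $kd$. We may therefore assume $k\le d$.

Let $F$ be a core of $H$, and put $Z:=N(F)$ and $t:=|Z|\ge k$. Each $v\in V(F)$ has at least $\delta-d_F(v)$ neighbors in $Z$. In particular, it has at least $d$ of them if $d_F(v)\le k-2$.

\subsection{Small circumference}

Suppose that $F$ has no cycle of length at least $k$. Let $p:=p(F)\ge k-1$, and let $u_1,\dots,u_p$ be the tips given by Lemma~\ref{lem:comb}. For $z\in Z$ put $A_z:=\{i:zu_i\in E(G)\}$, and let $Y:=\{z\in Z:A_z\ne\emptyset\}$. Since $d_F(u_1)\le k-2$, we have $|Y|\ge d\ge2$. For distinct $x,y\in Y$,
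\[
(\max A_x-\min A_y)+(\max A_y-\min A_x)\ge|A_x|+|A_y|-2,
\]
so some $i\in A_x$ and $j\in A_y$ satisfy $|i-j|\ge\frac12(|A_x|+|A_y|)-1$. The path through the comb from $u_i$ to $u_j$ shows that $\dstar(x,y)\ge\frac12(|A_x|+|A_y|)+1$. Lemma~\ref{lem:F}(i) with $\varphi(y)=|A_y|+1$ now gives
\begin{equation}\label{eq:count}
|C|\ge|Y|+\sum_{y\in Y}|A_y|.
\end{equation}
The last sum counts the edges between the tips and $Z$. By Lemma~\ref{lem:comb},
\[
|C|\ge d+p\delta-(k-2)(2p-k+1)=kd+(p-k+1)(d-k+2)\ge kd.
\]

\subsection{Large circumference}

Suppose that $F$ has a cycle $Q_0$ of length at least $k$. Any two vertices of $Q_0$ are joined by an arc of length at least $k/2$, so Lemma~\ref{lem:F}(ii) gives
\begin{equation}\label{eq:half}
\dstar(x,y)>k/2\qquad\text{for all distinct }x,y\in Z.
\end{equation}
Let $u$ be a vertex of minimum degree in $F$. As $F$ is connected, we can go from $u$ to $Q_0$ and then around $Q_0$. Thus every longest path from $u$ in $F$ has length at least $k-1$.

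Assume first that one of these paths ends at a vertex $u'$ with $d_F(u')\le k-2$. Then $d_F(u)\le k-2$ as well, so there are at least $2d$ edges between $\{u,u'\}$ and $Z$. For $z\in Z$, put $\varphi(z):=\frac k2\,|N(z)\cap\{u,u'\}|$. Take distinct $x,y\in Z$. If there are at most two edges between $\{x,y\}$ and $\{u,u'\}$, then $\frac12(\varphi(x)+\varphi(y))\le k/2<\dstar(x,y)$ by~\eqref{eq:half}. If there are three or four, then two of them are disjoint, and the $(u,u')$-path gives $\dstar(x,y)\ge k+1>\frac12(\varphi(x)+\varphi(y))$. Lemma~\ref{lem:F}(i) with $Y=Z$ yields $|C|\ge\frac k2\cdot2d=kd$.

Otherwise every longest path from $u$ ends at a vertex whose degree in $F$ is at least $k-1$. Every vertex of $F$ has degree at least $\delta-t$ in $F$, so Lemma~\ref{lem:lollipop} applies with $r:=\max\{k-1,\,\delta-t\}$. The resulting cycle has length at least $r+1\ge k$. By Lemma~\ref{lem:F}(ii), $\dstar(x,y)\ge r+2$ for all distinct $x,y\in Z$, and hence $|C|\ge t(r+2)$ by Lemma~\ref{lem:F}(i). If $t\ge d$, this exceeds $kd$. If $k\le t<d$, then
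\[
|C|\ge t(\delta-t+2)=t(k+d-t)=kd+(t-k)(d-t)\ge kd.
\]
This proves Theorem~\ref{thm:local}, and with it Theorems~\ref{thm:bondy} and~\ref{thm:jung}.\qed

\section{Concluding remarks}\label{sec:end}

Theorem~\ref{thm:local} answers Problem~1 of~\cite{MNZ} affirmatively. For $k\ge2$, the deduction of Theorem~\ref{thm:bondy} used only (T1), (T2) and the degrees of the vertices of $H$, so it also answers Problem~2 of that paper. The original degree-sum form of Bondy's conjecture is not settled by our argument, which makes no use of the degrees of vertices on $C$.

\begin{thebibliography}{99}
\small

\bibitem{Bondy}
J.~A. Bondy, Longest paths and cycles in graphs of high degree, Research Report CORR 80-16, University of Waterloo, 1980.

\bibitem{BC}
J.~A. Bondy and V. Chv\'atal, A method in graph theory, \emph{Discrete Math.} 15 (1976), 111--135.

\bibitem{Dirac}
G.~A. Dirac, Some theorems on abstract graphs, \emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

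\bibitem{DMTT}
Z. Dvo\v{r}\'ak, B. Martins, S. Thomass\'e and N. Trotignon, Lollipops, dense cycles and chords, arXiv:2502.04726.

\bibitem{Fan}
G. Fan, Long cycles and the codiameter of a graph, I, \emph{J. Combin. Theory Ser. B} 49 (1990), 151--180.

\bibitem{Jung}
H.~A. Jung, Degree bounds for long paths and cycles in $k$-connected graphs, in: \emph{Computational Discrete Mathematics}, Lecture Notes in Comput. Sci. 2122, Springer, 2001, 56--60.

\bibitem{MNZ}
J. Ma, B. Ning and Z. Zhao, Longest cycles and Dirac-type results in highly connected graphs, \emph{Int. Math. Res. Not. IMRN} (2026), rnag249. Numbering refers to arXiv:2606.03696.

\bibitem{NW}
C.~St.~J.~A. Nash-Williams, Edge-disjoint Hamiltonian circuits in graphs with vertices of large valency, in: \emph{Studies in Pure Mathematics}, Academic Press, 1971, 157--183.

\bibitem{Nik09}
Zh.~G. Nikoghosyan, Dirac-type generalizations concerning large cycles in graphs, \emph{Discrete Math.} 309 (2009), 1925--1930.

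\bibitem{Nik}
Zh.~G. Nikoghosyan, On longest cycle $C$ of a graph $G$ via structures of $G-C$, arXiv:0905.1394.

\bibitem{Ore}
O. Ore, Hamilton connected graphs, \emph{J. Math. Pures Appl.} 42 (1963), 21--27.

\bibitem{Thomason}
A.~G. Thomason, Hamiltonian cycles and uniquely edge colourable graphs, \emph{Ann. Discrete Math.} 3 (1978), 259--268.

\end{thebibliography}
\end{document}
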